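\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Mnn}{\mathbb M^{N\times N}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Compactness of discrete energies without rigidity estimates]{Interactions beyond nearest neighbours:\\ an elementary proof of compactness\\ and piecewise rigidity}
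\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Alicandro, Lazzaroni, and Palombaro for surface-scaled lattice energies with interactions beyond nearest neighbours, in every dimension and for every growth exponent $p>1$. Earlier proofs depend on the geometric rigidity estimate of Friesecke, James, and M\"uller, together with a piecewise or an incompatible rigidity theorem. We use none of these results. Both the strong convergence of the gradients and the piecewise rigidity of the limit are obtained by inserting an explicit test function in the Piola identity.
\end{abstract}

\maketitle

\section*{Introduction}

A lattice of particles joined by springs to their nearest neighbours can often be folded at no cost, because the springs of a cell do not distinguish it from its mirror image. Interactions of longer range make each fold pay an energy proportional to its area. This suggests looking at energies of the form
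\[
\e^{N-1}\sum_{x,\,\xi}\Big|\frac{|u(x+\e\xi)-u(x)|}{\e}-|H\xi|\Big|^p ,
\]
where $x$ ranges over a portion of $\e\Z^N$, the vector $\xi$ ranges over a finite set of bonds, and the matrix $H$ describes the lattice at rest. The main result of Alicandro, Lazzaroni, and Palombaro in \cite{ALP16} (Theorem 1.6 there; see also \cite{ALP17}) describes sequences for which this quantity stays bounded as $\e\to0$. Up to subsequences their gradients converge strongly in $L^p$, and the limit consists of at most countably many rigid pieces, which meet along flat folds of finite total area.

The proof in \cite{ALP16} starts from quantitative estimates on the cell energy. It obtains strong convergence from the rigidity estimate of Friesecke, James, and M\"uller \cite{FJM}, and the structure of the limit from the piecewise rigidity theorem of Chambolle, Giacomini, and Ponsiglione \cite{CGP}. Kitavtsev, Lauteri, Luckhaus, and R\"uland \cite{KLLR} later found a second route, which applies to a large class of multi-well energies and avoids \cite{CGP}. They combine a Lipschitz truncation with the rigidity estimates for incompatible fields of Lauteri and Luckhaus \cite{LL}, which in turn rest on \cite{FJM} and on its weak-$L^p$ version \cite{CDM}. Both routes therefore include the proof of geometric rigidity. A recent account of that proof is in \cite{Conti}: it involves harmonic replacement, Lipschitz truncation, a Whitney covering, a weighted Poincar\'e inequality and, for $p\ne2$, singular integrals.

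The purpose of this paper is to prove the same theorem (Theorem \ref{thm:compactness}) with none of these tools. We use only standard facts on Sobolev and $BV$ functions and the Piola identity $\dive\cof\nabla v=0$ for smooth maps. To describe the argument, let $H$ be the identity.

For the convergence, we replace $\nabla u_\e$ by $\pm\cof\nabla u_\e$ on the simplices where the energy is small, the sign being the orientation, and by zero on the others. There are only $O(\e^{1-N})$ simplices of the second kind. The resulting field is bounded and close to $\nabla u_\e$, and its divergence is bounded as a measure. Testing this divergence with $u_\e-u$, cut off at a small height, gives strong convergence.

For the structure of the limit $u$, whose gradient is orthogonal, we prove that the mollifications $u_r$ satisfy the pointwise inequality
\begin{equation}\label{intro}
|\nabla^2u_r|\le C\,\nabla u:\nabla w_r ,
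\end{equation}
where the functions $w_r$ are explicit averages of difference quotients of $u$, and are uniformly bounded. The right-hand side can again be integrated by parts with the Piola identity. The outcome is $|\D\nabla u|\le C|\D(\det\nabla u)|$ (Proposition \ref{prop:hessian}), so $\nabla u$ can vary only where the orientation changes.

Several ingredients are borrowed. The count of cells with large energy is the one in \cite{ALP16,KLR}. The use of the Piola identity in rigidity questions goes back to Reshetnyak \cite{Res}, and truncated differences are the test functions of Boccardo and Murat \cite{BM}. Inequality \eqref{intro} combines the classical formula for the Christoffel symbols with a quadratic cancellation under mollification. That cancellation is due to Constantin, E, and Titi \cite{CET}, and was applied to isometric embeddings by Conti, De Lellis, and Sz\'ekelyhidi \cite{CDS}. The statement of Proposition \ref{prop:hessian} also follows from the estimate $|\D R|\le C|\mathrm{Curl}\,R|$ for rotation fields \cite{LL}, \cite[Proposition 5.1]{GA}, which those papers deduce from geometric rigidity. Our contribution is its direct proof through \eqref{intro}, and the elementary proof of compactness built around it.

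The paper is organised as follows. After introducing the energy, we prove a qualitative rigidity lemma for two adjacent simplices in Section \ref{sec:discrete}. Section \ref{sec:continuum} contains the form of the Piola identity that we need and the proof of \eqref{intro}. The compactness theorem is stated and proved in Section \ref{sec:compactness}.

\subsection*{Notation}
Throughout, $N\ge2$. The space $\Mnn$ of square matrices carries the scalar product $F:G=\mathrm{tr}(F^TG)$ and the associated norm. The cofactor matrix of $F$ is $\cof F$, so that
\begin{equation}\label{cofR}
R=(\det R)\cof R\qquad\text{for } R\in O(N).
\end{equation}
The symbol $[x_0,\dots,x_N]$ denotes the closed simplex with the given vertices. We fix an even function $\rho\in C_c^\infty(\R^N)$, non-negative, with unit integral and support in the open unit ball. We put $\rho_r:=r^{-N}\rho(\cdot/r)$ and $v_r:=\rho_r*v$. Constants $C$ may vary between occurrences, but never depend on $\e$ or $r$.

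Our reference for $BV$ and $SBV$ functions is \cite{AFP}. We write $\D f$ for the distributional derivative of $f$, $\nabla f$ for the density of its absolutely continuous part, and $J_f$ for the jump set. For a set $E$ of finite perimeter in an open set $\Om$, $\partial^*E$ is the reduced boundary in $\Om$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, $|\D\chi_E|=\HH^{N-1}\res\partial^*E$, and for every $x_0\in\partial^*E$ the sets $(E-x_0)/r$ converge locally in measure, as $r\to0$, to a half-space whose boundary contains the origin. A Caccioppoli partition of $\Om$ is an at most countable partition $\{E_i\}$ with $\sum_i|\D\chi_{E_i}|(\Om)<\infty$. It is subordinated to $K$ if $\HH^{N-1}(\partial^*E_i\setminus K)=0$ for all $i$.

\section{Lattice energies in the surface scaling}

Let $\Om\subset\R^N$ be a bounded open set with Lipschitz boundary, let $p>1$, and let $H\in\Mnn$ with $\det H>0$. The model is that of \cite{ALP16}. The Kuhn triangulation $\T$ of $\R^N$ consists of the simplices
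\[
z+[0,\ e_{i_1},\ e_{i_1}+e_{i_2},\ \dots,\ e_{i_1}+\dots+e_{i_N}],
\]
where $z\in\Z^N$ and $(i_1,\dots,i_N)$ is a permutation of $(1,\dots,N)$. Two simplices are \emph{neighbours} if they have a facet in common. Let $B_1$ be the set of vectors joining two vertices of one simplex. Let $B_2$ be the set of vectors joining the two vertices that a pair of neighbours do not share.

For $\e>0$, let $\overline\Om_\e$ be the union of the closed cubes of the grid $\e\Z^N$ that meet $\Om$, and let $\LL_\e:=\e\Z^N\cap\overline\Om_\e$. The class $\A_\e$ of admissible deformations consists of the continuous maps $u\colon\overline\Om_\e\to\R^N$ that are affine on each simplex of $\e\T$ contained in $\overline\Om_\e$. Their energy is
\begin{equation}\label{energy}
E_\e(u):=\e^{N-1}\sum_{\xi\in B_1\cup B_2}\ \sum_{x,\,x+\e\xi\in\LL_\e}
\Big|\frac{|u(x+\e\xi)-u(x)|}{\e}-|H\xi|\Big|^p .
\end{equation}

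It is convenient to remove $H$ by passing to $v:=u\circ H^{-1}$. We denote by $\T_\e$ the family of the simplices $HT$ with $T\in\e\T$ and $T\subset\overline\Om_\e$. These cover $H\Om$. Each of them has at most $N+1$ neighbours in $\T_\e$, and at least one, coming from the same cube.

\subsection{Rigidity of two adjacent simplices}\label{sec:discrete}
Let $S,T\in\T_\e$ be neighbours, and let $v$ be continuous on $S\cup T$ and affine on each of the two simplices. We set
\begin{align*}
E_\cell(v;S,T)&:=\e^{-p}\sum_{\{x,y\}}\big||v(x)-v(y)|-|x-y|\big|^p,\\
d(v;S,T)&:=\min_{R\in O(N)}\Big(\big|\nabla v|_S-R\big|+\big|\nabla v|_T-R\big|\Big),
\end{align*}
where the sum runs over all pairs among the $N+2$ vertices of $S$ and $T$. Every such pair corresponds to a bond in \eqref{energy}, and every bond occurs for a bounded number of choices of $S,T$. Hence
\begin{equation}\label{sum}
\sum_{S,T\in\T_\e\text{ neighbours}}E_\cell(u\circ H^{-1};S,T)\le C\e^{1-N}E_\e(u)\qquad\text{for } u\in\A_\e .
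\end{equation}
The only other property of the energy that we need is the following qualitative one.

\begin{lemma}\label{lemma:cell}
For every $\delta>0$ there is a constant $C_\delta$, independent of $\e,S,T$, and $v$, such that
\[
d(v;S,T)^p\le\delta+C_\delta\,E_\cell(v;S,T).
\]
\end{lemma}

\begin{proof}
By scaling and periodicity we may take $\e=1$ and fix $S,T$ among finitely many pairs. We may also assume that $v$ vanishes at a given vertex. Such maps $v$ form a finite-dimensional space, on which $d$ and $E_\cell$ are continuous and, for a fixed norm,
\begin{equation}\label{coercive}
d^p+\|v\|^p\le C(1+E_\cell).
\end{equation}
If $E_\cell=0$, then $v$ preserves all the distances between the vertices. It then agrees with an isometry of $\R^N$ at the vertices, hence on $S\cup T$, and $d=0$. So the coercive function $E_\cell$ has a lower bound $m_\delta>0$ on the closed set $\{d^p\ge\delta\}$. On that set \eqref{coercive} gives $d^p\le C(m_\delta^{-1}+1)E_\cell$.
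\end{proof}

\subsection{The Piola identity and maps with orthogonal gradient}\label{sec:continuum}
The next lemma will be applied twice, first to the discrete deformations and then to their limit.

\begin{lemma}\label{lemma:piola}
Let $U\subset\R^N$ be open, let $v\colon U\to\R^N$ be locally Lipschitz, and let $\sigma\in BV(U)$. Assume that $|\D\sigma|$-almost every point has a neighbourhood in which $|\nabla v|\le M$ a.e. Then, for every Lipschitz map $\varphi\colon U\to\R^N$ with compact support,
\[
\Big|\int_U\sigma\cof\nabla v:\nabla\varphi\dd x\Big|\le C(N)\,M^{N-1}\int_U|\varphi|\dd|\D\sigma| .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $\varphi$ is smooth. For small $r$ the map $v_r$ is smooth near the support of $\varphi$, so $\dive\cof\nabla v_r=0$ there. Therefore
\[
\int_U\sigma\cof\nabla v_r:\nabla\varphi\dd x=-\int_U(\cof\nabla v_r)^T\varphi\cdot\dd\D\sigma .
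\]
On the support of $\varphi$ the gradients $\nabla v_r$ are uniformly bounded and tend to $\nabla v$ a.e. Moreover $\limsup_{r\to0}|\nabla v_r|\le M$ at $|\D\sigma|$-almost every point. We conclude by dominated convergence on the left and Fatou's lemma on the right.
\end{proof}

We now come to the key estimate. When $\det\nabla v$ is constant, it reduces to Liouville's theorem for Lipschitz maps.

\begin{proposition}\label{prop:hessian}
Let $U\subset\R^N$ be open and bounded, and let $v\in W^{1,\infty}(U;\R^N)$. Assume that $\nabla v\in O(N)$ a.e.\ and that $s:=\det\nabla v$ belongs to $BV(U)$. Then $\nabla v\in BV(U;\Mnn)$ and
\begin{equation}\label{hessian}
|\D\nabla v|\le C(N)\,|\D s|\qquad\text{as measures on }U.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in U$ with $\dist(x,\partial U)>r$, define
\[
w_r(x):=\int|\nabla\rho_r(h)|\,\big(v(x)-v(x-h)\big)\dd h=\int|\nabla\rho(h)|\,\frac{v(x)-v(x-rh)}{r}\dd h .
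\]
The map $w_r$ is locally Lipschitz. Since $v$ is $1$-Lipschitz on every ball contained in $U$, we have $|w_r|\le C$. Since $|\nabla\rho|$ is even, $w_r(x)\to0$ as $r\to0$ at every point where $v$ is differentiable. We claim that
\begin{equation}\label{pointwise}
|\nabla^2v_r|\le C\,\nabla v:\nabla w_r\qquad\text{a.e.\ in }\{x\in U\colon\dist(x,\partial U)>r\}.
\end{equation}

Fix a point $x$ of this set at which $v$ is differentiable and $\nabla v(x)\in O(N)$, and put
\[
a_i:=\partial_iv(x),\qquad c_i(h):=\partial_iv(x-h)-a_i,\qquad \Gamma_{ijk}:=a_i\cdot\partial_j\partial_kv_r(x).
\]
For a.e.\ $h$ with $|h|<r$, both $\{a_i\}$ and $\{a_i+c_i\}$ are orthonormal bases. Thus
\begin{equation}\label{quadratic}
a_i\cdot c_j+a_j\cdot c_i=-c_i\cdot c_j ,\qquad\text{and in particular}\qquad \sum_l|c_l|^2=-2\sum_la_l\cdot c_l .
\end{equation}
As $\partial_k\rho_r$ has zero integral, $\partial_j\partial_kv_r(x)=\int\partial_k\rho_r\,c_j\dd h$. Also $\partial_lw_r(x)=-\int|\nabla\rho_r|\,c_l\dd h$. The two identities in \eqref{quadratic} now give
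\[
|\Gamma_{ijk}+\Gamma_{jik}|=\Big|\int\partial_k\rho_r\;c_i\cdot c_j\dd h\Big|
\le\int|\nabla\rho_r|\sum_l|c_l|^2\dd h=2\,\nabla v(x):\nabla w_r(x).
\]
Because $\Gamma_{ijk}$ is symmetric in its last two indices,
\[
2\Gamma_{ijk}=(\Gamma_{ijk}+\Gamma_{jik})+(\Gamma_{ikj}+\Gamma_{kij})-(\Gamma_{jki}+\Gamma_{kji}).
\]
Hence $|\Gamma_{ijk}|\le3\,\nabla v(x):\nabla w_r(x)$. The $\Gamma_{ijk}$ are the components of $\nabla^2v_r(x)$ in an orthonormal basis, so \eqref{pointwise} is proved.

Let $\eta\in C_c^\infty(U)$ be non-negative and let $r$ be small. By \eqref{cofR} we have $\nabla v=s\cof\nabla v$, so \eqref{pointwise} yields
\[
\int_U\eta\,|\nabla^2v_r|\dd x\le C\int_Us\cof\nabla v:\nabla(\eta w_r)\dd x-C\int_Uw_r\cdot(\nabla v\,\nabla\eta)\dd x .
\]
We bound the first integral on the right by Lemma \ref{lemma:piola}, with $\sigma=s$ and $M=\sqrt N$, using $|w_r|\le C$. The second tends to zero by dominated convergence. Therefore
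\[
\limsup_{r\to0}\int_U\eta\,|\nabla^2v_r|\dd x\le C\int_U\eta\dd|\D s| .
\]
Given open sets $V'\Subset V\subset U$, choose $\eta\in C_c^\infty(V;[0,1])$ equal to one on $V'$. The lower semicontinuity of the total variation gives $|\D\nabla v|(V')\le C|\D s|(V)$. Letting $V'$ exhaust $V$, we obtain $\nabla v\in BV(U;\Mnn)$ and \eqref{hessian} on open sets. The inequality extends to Borel sets by outer regularity.
\end{proof}

\subsection{The compactness theorem}\label{sec:compactness}
We recall the textbook description of piecewise constant $BV$ functions \cite[Theorems 4.17 and 4.23]{AFP}. It holds for arbitrary vector-valued functions and involves no rigidity.

\begin{theorem}\label{thm:pwconstant}
Let $f\in SBV(\Om;\R^m)$ be bounded, with $\nabla f=0$ a.e.\ and $\HH^{N-1}(J_f)<\infty$. Then $f=\sum_if_i\chi_{E_i}$ a.e., where the values $f_i\in\R^m$ are pairwise distinct and $\{E_i\}$ is a Caccioppoli partition of $\Om$ subordinated to $J_f$.
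\end{theorem}

We can now state and prove \cite[Theorem 1.6]{ALP16}.

\begin{theorem}[Compactness]\label{thm:compactness}
Let $\e\to0$ along a sequence, and let $u_\e\in\A_\e$ satisfy $\sup_\e E_\e(u_\e)<\infty$. Then there is $u\in W^{1,\infty}(\Om;\R^N)$ such that, along a subsequence,
\[
\nabla u_\e\to\nabla u\quad\text{in }L^p(\Om;\Mnn),\qquad\text{and}\qquad\nabla u\in SBV(\Om;O(N)H).
\]
The set $E:=\{\nabla u\in SO(N)H\}$ has finite perimeter in $\Om$. There are a Caccioppoli partition $\{E_i\}$ of $\Om$ subordinated to $\partial^*E$, matrices $R_i\in O(N)$, and vectors $b_i\in\R^N$ such that
\begin{equation}\label{pwrigid}
u(x)=\sum_i(R_iHx+b_i)\chi_{E_i}(x)\qquad\text{for a.e. }x\in\Om .
\end{equation}
Finally, if $i\ne j$ and $\partial^*E_i\cap\partial^*E_j\neq\emptyset$, then $\det R_i\det R_j=-1$ and $\partial^*E_i\cap\partial^*E_j$ lies in a hyperplane.
\end{theorem}

\begin{proof}
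Set $U:=H\Om$ and $v_\e:=u_\e\circ H^{-1}$.

\medskip
(\emph{A bounded field with bounded divergence})
Let $d_\e$ be the function whose value on $T\in\T_\e$ is the maximum of $d(v_\e;S,T)$ over the neighbours $S\in\T_\e$ of $T$. By Lemma \ref{lemma:cell} and \eqref{sum},
\[
\int_Ud_\e^p\dd x\le\delta|U|+C\,C_\delta\,\e\qquad\text{for every }\delta>0,
\]
so $d_\e\to0$ in $L^p(U)$. Call $T$ \emph{good} if $d_\e<1$ on $T$, and \emph{bad} otherwise. By Lemma \ref{lemma:cell} with $\delta=1/2$ and by \eqref{sum}, there are at most $C\e^{1-N}$ bad simplices. Define on $U$
\[
\sigma_\e:=\begin{cases}\sgn\det\nabla v_\e&\text{on good simplices,}\\ 0&\text{on bad simplices,}\end{cases}
\qquad\qquad G_\e:=\sigma_\e\cof\nabla v_\e .
\]

Let $T$ be good and let $S\in\T_\e$ be any neighbour of $T$. Then $\nabla v_\e|_S$ and $\nabla v_\e|_T$ lie in the open unit ball centred at some $R\in O(N)$. This ball consists of invertible matrices, so both determinants have the sign of $\det R$. Consequently $\sigma_\e$ can jump only across a facet between a good and a bad simplex, and on both sides of such a facet $|\nabla v_\e|\le\sqrt N+1$. Since each facet has area at most $C\e^{N-1}$, we obtain
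\begin{equation}\label{sigma}
|\D\sigma_\e|(U)\le C ,
\end{equation}
and Lemma \ref{lemma:piola}, with $M=\sqrt N+1$, gives
\begin{equation}\label{divG}
\Big|\int_UG_\e:\nabla\varphi\dd x\Big|\le C\|\varphi\|_{L^\infty}
\end{equation}
for all Lipschitz $\varphi$ with compact support in $U$. Furthermore,
\begin{equation}\label{close}
|G_\e|\le C\qquad\text{and}\qquad|\nabla v_\e-G_\e|\le Cd_\e .
\end{equation}
Indeed, on a good simplex this follows from \eqref{cofR}, because $\cof$ is Lipschitz on bounded sets. On a bad simplex $G_\e=0$ and $|\nabla v_\e|\le\sqrt N+d_\e\le Cd_\e$. By mollification, \eqref{divG} remains true for all bounded $\varphi\in W^{1,p}(U;\R^N)$ with compact support.

\medskip
(\emph{Strong convergence})
By \eqref{close}, $\nabla v_\e$ is bounded in $L^p(U)$. We subtract from $v_\e$ its mean on each of the finitely many components of $U$. Along a subsequence, $v_\e$ then converges to some $v$, weakly in $W^{1,p}(U;\R^N)$ and strongly in $L^p$. By \eqref{close}, $G_\e\rightharpoonup\nabla v$ weakly in $L^p$. Thus $\nabla v$ is bounded and $v\in W^{1,\infty}(U;\R^N)$.

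Choose $t_\e\to0^+$ so slowly that the measure of $Z_\e:=\{|v_\e-v|\ge t_\e\}$ tends to zero. Let $z_\e$ be obtained by truncating each component of $v_\e-v$ at the levels $\pm t_\e$. Then $z_\e\to0$ uniformly and, by H\"older's inequality,
\[
\int_U|\nabla z_\e-\nabla(v_\e-v)|\dd x\le\int_{Z_\e}|\nabla(v_\e-v)|\dd x\le C|Z_\e|^{1-1/p}\to0 .
\]
Fix a non-negative $\eta\in C_c^\infty(U)$. In view of \eqref{close},
\[
\nabla(\eta z_\e)-\eta\,(G_\e-\nabla v)\to0\qquad\text{in }L^1(U).
\]
Since $G_\e$ is uniformly bounded, \eqref{divG} with $\varphi=\eta z_\e$ shows that $\int_U\eta\,G_\e:(G_\e-\nabla v)\dd x\to0$. By weak convergence, also $\int_U\eta\,\nabla v:(G_\e-\nabla v)\dd x\to0$. Subtracting,
\[
\int_U\eta\,|G_\e-\nabla v|^2\dd x\to0 .
\]
As $\eta$ is arbitrary and $G_\e$ is uniformly bounded, $G_\e\to\nabla v$ in $L^p(U)$. By \eqref{close}, $\nabla v_\e\to\nabla v$ in $L^p(U)$ as well.

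Along a further subsequence, $\nabla v_\e\to\nabla v$ and $d_\e\to0$ a.e. Since $\dist(\nabla v_\e,O(N))\le d_\e$, it follows that $\nabla v\in O(N)$ a.e., and that $\sigma_\e\to s:=\det\nabla v$ a.e.\ and in $L^1(U)$. By \eqref{sigma}, $s\in BV(U)$.

\medskip
(\emph{Piecewise rigidity})
Set $u:=v\circ H$. Then $u\in W^{1,\infty}(\Om;\R^N)$, $\nabla u_\e\to\nabla u$ in $L^p(\Om)$, and $\nabla u\in O(N)H$ a.e. Since $s\circ H=2\chi_E-1$, the set $E$ has finite perimeter in $\Om$. Applying Proposition \ref{prop:hessian} to $v$ and changing variables, we find that $\nabla u\in BV(\Om;\Mnn)$ and $|\D\nabla u|\le C|\D\chi_E|$.

Let $b(x):=u(x)-\nabla u(x)\,x$. By the product rule, $\D_kb=-(\D_k\nabla u)\,x$ for $k=1,\dots,N$. Hence $f:=(\nabla u,b)$ is a bounded $BV$ function with
\[
|\D f|\le C\,\HH^{N-1}\res\partial^*E .
\]
The absolutely continuous and Cantor parts of the derivative of a $BV$ function vanish on sets of finite $\HH^{N-1}$ measure \cite[Proposition 3.92]{AFP}. Therefore $f\in SBV$, $\nabla f=0$ a.e., and $\HH^{N-1}(J_f\setminus\partial^*E)=0$. In particular $\nabla u\in SBV(\Om;O(N)H)$. By Theorem \ref{thm:pwconstant}, $f$ takes pairwise distinct constant values $(R_iH,b_i)$ on the sets of a Caccioppoli partition subordinated to $\partial^*E$. This is \eqref{pwrigid}. The assertion on the interfaces is the content of Lemma \ref{lemma:interfaces} below.
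\end{proof}

\begin{lemma}\label{lemma:interfaces}
Let $u\in W^{1,\infty}(\Om;\R^N)$, and let $E_1,E_2$ be disjoint sets of finite perimeter in $\Om$. Assume that $u(x)=R_iHx+b_i$ a.e.\ on $E_i$ for $i=1,2$, where $R_i\in O(N)$ and $(R_1,b_1)\ne(R_2,b_2)$. If $\partial^*E_1\cap\partial^*E_2$ is not empty, then it lies in a hyperplane and $\det R_1\det R_2=-1$.
\end{lemma}

\begin{proof}
We use the locally Lipschitz representative of $u$. Let $x_0\in\partial^*E_1\cap\partial^*E_2$. Every neighbourhood of $x_0$ meets both sets in positive measure, so by continuity
\[
R_1Hx_0+b_1=u(x_0)=R_2Hx_0+b_2 .
\]
Hence $R_1\ne R_2$, and every such $x_0$ belongs to the proper affine subspace $\{x\colon(R_1-R_2)Hx=b_2-b_1\}$.

As $r\to0$, the sets $(E_i-x_0)/r$ converge to two disjoint half-spaces $\Pi_i$, which are therefore bounded by the same hyperplane $\Pi$ through the origin. The maps $y\mapsto(u(x_0+ry)-u(x_0))/r$ are equi-Lipschitz on the unit ball and equal $R_iHy$ a.e.\ on $(E_i-x_0)/r$. A subsequence converges uniformly to a continuous map that equals $R_iHy$ on $\Pi_i$, so $R_1H=R_2H$ on $\Pi$. The orthogonal matrix $R_2^TR_1$ thus fixes the hyperplane $H\Pi$ pointwise and is not the identity. It is the reflection across $H\Pi$, and its determinant is $-1$.
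\end{proof}

\begin{remark}
The proof also covers the more general pair potentials mentioned in \cite{ALP16}. Replace $|z|^p$ in \eqref{energy} by a continuous function $\phi(\xi,z)\ge0$ that is positive for $z\ne0$ and is at least $c|z|^p$ for large $|z|$, with $c>0$. Then $|z|^p\le\delta+C_\delta\,\phi(\xi,z)$ for every $\delta>0$, so Lemma \ref{lemma:cell} and \eqref{sum} hold for the corresponding cell energy. The energy enters nowhere else. Further non-negative interactions may be added freely.
\end{remark}

\end{document}
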